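\documentclass[11pt]{article}
\usepackage{times}
\usepackage{booktabs}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\score}{\mathrm{sc}}
\newcommand{\phrag}{\mathrm{Phrag}}
\newcommand{\pav}{\mathrm{PAV}}
\newcommand{\seqpav}{\mathrm{seq\text{-}PAV}}
\newcommand{\calR}{\mathcal{R}}
\allowdisplaybreaks

\title{Proportionality Degree of Multiwinner Rules\\ Beyond Cohesive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider committee elections with approval ballots. Skowron proved that
Phragm\'en's Sequential Rule gives at least $(\ell-1)/2$ representatives, on
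average, to each group of voters that deserves $\ell$ seats and agrees on
enough candidates. We show that the agreement is not needed. It suffices that
the group could fill its proportional share of the seats so that each member
has $\ell$ representatives. For such weakly cohesive groups we prove that the
optimal guarantee is $\ell/2-1/3+O(1/\ell)$, and that it is never below
$(\ell-1)/2$. Our method also applies to arbitrary groups. It shows that the
rule approximates the core within a factor of exactly $2$, however this factor
is divided between the size of a group and the gains of its members. Finally,
we find that the known hierarchy of rules depends on cohesiveness. For weakly
cohesive groups and large $\ell$, Phragm\'en's rule has a better guarantee than
Proportional Approval Voting (PAV), which in turn is ahead of Sequential PAV.
\end{abstract}

\section{Introduction}

In an approval-based committee election, $n$ voters say which candidates they
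approve, and a rule selects $k$ of the candidates. Proportionality asks that a
group of voters be represented in accordance with its size. The
\emph{proportionality degree} of Skowron~\cite{skowron} measures how well a
rule does this. It is the average number of representatives guaranteed to a
group of at least $\ell n/k$ voters who approve sufficiently many common
candidates. Skowron showed that the degree of Phragm\'en's Sequential Rule lies
between $(\ell-1)/2$ and $\ell/2$. This is about half of the optimal value
$\ell-1$, which Proportional Approval Voting (PAV) attains~\cite{aehlss}.

A group can, however, have a strong claim to representation with few common
candidates, or with none.

\begin{example}\label{ex:towns}
Let $k=100$, and let $31\%$ of the voters live in four towns of equal size.
They all approve three national candidates, and each town also approves seven
local candidates. With $31$ seats this group could give each of its members ten
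representatives. Skowron's bound promises three on average, whether we apply it
to the whole group or to the individual towns.
\end{example}

Following Peters, Pierczy\'nski and Skowron~\cite{pps}, we call a group
\emph{weakly $\ell$-cohesive} if it could fill its share of the seats so that
each member has $\ell$ representatives. Our main result
(Theorem~\ref{thm:main}) says that the average number of representatives which
Phragm\'en's Sequential Rule guarantees to such a group is
\[
  \frac{\ell}{2}-\frac13+O\Big(\frac1\ell\Big),
\]
and is always at least $(\ell-1)/2$. The group in Example~\ref{ex:towns} thus
gets more than $4.5$ representatives on average. The matching hard instances
have common candidates, so dropping cohesiveness costs at most $O(1/\ell)$.

We also consider groups whose members would gain different amounts, and prove
an inequality that makes no assumption on the group at all
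(Theorem~\ref{thm:core}). It implies that no group can use its share of the
seats to raise the number of representatives of each member from $w$ to $2w+2$
or more. It also implies that no group can make all its members better off with
half of its share. The factor $2$ is optimal in both statements and in all the
intermediate ones.

Finally, we ask the same question about PAV and Sequential PAV. For cohesive
groups Skowron ranks Phragm\'en's rule behind both. For weakly cohesive groups
PAV guarantees only $\ell/2-1/2+O(1/\ell)$, and Sequential PAV at most
$8\ell/17+1$. So Phragm\'en's rule moves from the last place to the first.

\section{The Model}

We write $[p]=\{1,\dots,p\}$ and $y_+=\max(y,0)$. An election consists of a set
of voters $N=[n]$, a set of candidates $C$, an approval set $A(i)\subseteq C$
for each voter $i$, and a committee size $k\le|C|$. The voters who approve $c$
are its \emph{supporters} and form the set $N(c)$. The \emph{representatives}
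of $i$ in a committee $W$ are the members of $A(i)\cap W$. For a nonempty
$V\subseteq N$ we put
\[
  \sat_V(W)=\frac1{|V|}\sum_{i\in V}|A(i)\cap W|.
\]

\subsection{Committee Election Rules}

We study three rules. A committee is \emph{winning} if it can be obtained by
some way of breaking ties.

\begin{description}
\item[PAV.] The rule selects a size-$k$ committee with the highest score
$\score(W)=\sum_{i\in N}\sum_{j=1}^{|A(i)\cap W|}1/j$.

\item[Sequential PAV.] The rule adds $k$ candidates one by one, each time
choosing a candidate who raises $\score$ the most.

\item[Phragm\'en's Sequential Rule.] We use the formulation with credits
from~\cite{skowron}. Voters start with nothing and earn credits continuously,
one per unit of time. Each candidate has the same price $P>0$. As soon as the
supporters of an unelected candidate hold $P$ credits in total, they buy this
candidate and their balances drop to zero. The process ends after $k$
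purchases. (If fewer than $k$ candidates have supporters, the remaining seats
are filled arbitrarily.) The value of $P$ only fixes the unit of time, so we
may choose it freely.
\end{description}

\subsection{Proportionality Degree for Weakly Cohesive Groups}

A group $V\subseteq N$ is \emph{$\ell$-large} if $|V|\ge \ell n/k$. It is
\emph{$\ell$-cohesive} if, in addition, its members approve $\ell$ common
candidates. The proportionality degree $d_\calR(\ell)$ of a rule $\calR$ is the
supremum of the numbers $g$ such that, in all elections and for all winning
committees $W$, each $\ell$-large group $V$ with at least $g$ common candidates
has $\sat_V(W)\ge g$. Our starting point is the following result.

\begin{theorem}[Skowron~\cite{skowron}]\label{thm:skowron}
Phragm\'en's Sequential Rule satisfies
$\frac{\ell-1}{2}\le d_\phrag(\ell)\le\frac{\ell}{2}$.
\end{theorem}

We replace the common candidates with an arbitrary proposal of the group.

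\begin{definition}
Let $\ell$ be a positive integer. A nonempty group $V\subseteq N$ is
\emph{weakly $\ell$-cohesive} if there is a set $T\subseteq C$ with
$|V|\ge|T|\,n/k$ and $|A(i)\cap T|\ge\ell$ for all $i\in V$. The \emph{full
proportionality degree} $f_\calR(\ell)$ is the infimum of $\sat_V(W)$ over all
elections, all committees $W$ winning under $\calR$, and all weakly
$\ell$-cohesive groups $V$.
\end{definition}

For Phragm\'en's rule this is a stronger notion, that is,
$d_\phrag(\ell)\ge f_\phrag(\ell)$. To see this, take an $\ell$-large group
with at least $f_\phrag(\ell)$ common candidates. If they are all elected,
there is nothing to prove. Otherwise, add $\ell-1$ copies of an unelected one.
The same run of the rule remains valid, and the group becomes $\ell$-cohesive,
hence weakly $\ell$-cohesive.

Average satisfaction was introduced by S\'anchez-Fern\'andez et al.~\cite{pjr}.
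The lower bound of Theorem~\ref{thm:skowron} has been carried over to matroid
constraints~\cite{mps} and to participatory budgeting~\cite{fgk}; for committee
elections these results still concern cohesive groups. Brill and
Peters~\cite{bp} consider the average satisfaction of groups that share a
single unelected candidate. Table~\ref{tab:summary} places our bounds next to
those for cohesive groups.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\toprule
Rule & Cohesive groups \cite{aehlss,skowron} & Weakly cohesive groups\\
\midrule
seq-Phragm\'en & between $\frac{\ell-1}2$ and $\frac\ell2$
 & $\frac\ell2-\frac13+O(\frac1\ell)$ (Thm.~\ref{thm:main})\\
PAV & $\ell-1$
 & $\frac\ell2-\frac12+O(\frac1\ell)$ (Prop.~\ref{prop:pav})\\
seq-PAV & $\gtrsim0.7\ell-1$ for $k\le200$
 & $\le\frac{8}{17}\ell+1$ (Prop.~\ref{prop:seqpav})\\
\bottomrule
\end{tabular}
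\caption{Guarantees on the average number of representatives.}
\label{tab:summary}
\end{table}

Two axioms are closely related to our results.

\begin{description}
\item[Full Justified Representation (FJR).] This axiom~\cite{pps} asks that
each weakly $\ell$-cohesive group contain a voter with $\ell$ representatives.
Kalayci, Liu and Kempe~\cite{klk} study a relaxation, satisfied by Phragm\'en's
rule, in which the members only need to approve $\ell$ winners between them.
G\"olz and Yaghoubizade~\cite{gy} show that the axiom EJR+ of~\cite{bp} implies
FJR up to a factor of $2$, but Phragm\'en's rule does not satisfy EJR+.

\item[The Core.] A committee $W$ is in the core~\cite{jr} if there is no
nonempty group $V$ and set $T$ with $|V|\ge|T|n/k$ such that each member of $V$
has more representatives in $T$ than in $W$. Becker, Greger and
Peters~\cite{bgp} recently proved that the core is never empty. Peters and
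Skowron~\cite{ps} showed that PAV approximates the core within a factor of $2$,
and the Method of Equal Shares within a logarithmic factor. We know of no
earlier tight bound for Phragm\'en's rule. Becker and Frank~\cite{bf} show that
its committees can be improved for every voter by any additive constant.
\end{description}

\section{Proportionality Degree of Phragm\'en's Sequential Rule}

This section proves our main result.

\begin{theorem}\label{thm:main}
For each $\ell\ge2$, Phragm\'en's Sequential Rule satisfies
\[
  \frac{\ell-1}{2}+\frac{\ell-2}{6(\ell+12)}
  \;\le\; f_\phrag(\ell)\;\le\; d_\phrag(\ell)\;\le\;
  \frac{\ell}{2}-\frac13+\frac{2^{-\ell/2}}{3}.
\]
In particular, $f_\phrag(\ell)=\frac\ell2-\frac13+O(\frac1\ell)$. Moreover, for
each $\ell\ge1$, every weakly $\ell$-cohesive group has average satisfaction
above $\frac{\ell-1}2$. It therefore contains a voter with at least
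$\lceil\ell/2\rceil$ representatives, and this number cannot be increased for
any~$\ell$.
\end{theorem}

The proof of Theorem~\ref{thm:skowron} follows the variance of the balances
within the group. It relies on a common unelected candidate, which keeps the
total balance of the group bounded. We have no such candidate, and part of the
proposal $T$ may be elected. Instead, we give each voter a personal price for
each candidate she approves. Certifying stability by prices is a familiar
idea~\cite{ps,msw}. Here the prices come from averaging the balances over time,
and different ways of averaging give different guarantees.

\subsection{Personal Prices from Averaged Balances}

Fix a run of the rule with outcome $W$, and a \emph{horizon} $L>0$. We set the
price to $P=nL/(k+1)$. If the rule ends before time $L$, we let the voters go
on earning without buying anything. Let $W^\circ\subseteq W$ be the set of
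candidates bought strictly before time $L$. Let $p_i(t)$ be the balance of
voter $i$ at time $t$, before any purchases made at that moment.

Voter $i$ has $w_i=|A(i)\cap W^\circ|$ representatives in $W^\circ$. We drop
the index $i$ when discussing a single voter. Let $t_1\le\dots\le t_w$ be the
times of her purchases, let $t_0=0$ and $t_{w+1}=L$, and put
$\delta_j=t_j-t_{j-1}$. Then $p(t)=t-t_{j-1}$ for $t\in(t_{j-1},t_j]$, and she
pays $\delta_j$ for her $j$-th representative.

Given a set $T_i\subseteq A(i)$, let $J\subseteq[w]$ consist of the indices of
her purchases that belong to $T_i$. We write
\[
  a_i=|J|,\qquad D_i=\sum_{j\in J}\delta_j .
\]
Sums over $j\notin J$ range over $[w+1]\setminus J$.

\begin{lemma}\label{lem:prices}
Let $\omega$ be a measure on $(0,L]$ of finite total mass $K$, and let
$I_i=\int p_i\,d\omega$. Let $V\subseteq N$, $T\subseteq C$, and
$T_i\subseteq A(i)\cap T$ for $i\in V$. Then
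\[
  \sum_{i\in V}\Big(KD_i+(|T_i|-a_i)\,I_i\Big)\le KP\,|T|.
\]
\end{lemma}

\begin{proof}
We claim that $\sum_{i\in N(c)}p_i(t)\le P$ for all $c\notin W^\circ$ and
$t\le L$. If fewer than $k$ candidates were bought before time $t$, this holds
because $c$ was not among them. Otherwise, all the voters together hold
$nt-kP\le P$ credits.

Now charge each $i\in V$ for each $c\in T_i$. The charge is $K$ times her
payment for $c$ if $c\in W^\circ$, and $I_i$ if $c\notin W^\circ$. The charges
add up to the left-hand side. Each $c\in T$ collects at most $KP$: in the first
case because it costs $P$, and in the second by integrating the claim.
\end{proof}

\subsection{Arbitrary Groups and the Core}

The uniform measure already determines the leading constant, and it does so for
all groups at once.

\begin{theorem}\label{thm:core}
Let $W$ be a committee winning under Phragm\'en's Sequential Rule. Let
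$T\subseteq C$, and let $V$ be the set of voters who have more representatives
in $T$ than in $W$. Then
\[
  \sum_{i\in V}\frac{|A(i)\cap T|}{|A(i)\cap W|+1}\le\frac{2n\,|T|}{k+1}.
\]
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:prices} with $L=1$, the Lebesgue measure, and
$T_i=A(i)\cap T$. Fix a voter in $V$ and let $u=|T_i|\ge w+1$. We have
$I=\frac12\sum_{j=1}^{w+1}\delta_j^2$. We apply the Cauchy--Schwarz inequality
to all the $\delta_j$, and separately to those with $j\notin J$. This gives
\[
  I\ge\frac1{2(w+1)}\qquad\text{and}\qquad (w+1-a)I\ge\frac{(1-D)^2}{2}.
\]
Since $D+(1-D)^2/2\ge1/2$, it follows that
\[
  D+(u-a)I=D+(w+1-a)I+(u-w-1)I\ge\frac12+\frac{u-w-1}{2(w+1)}=\frac{u}{2(w+1)}.
\]
We sum over $V$, and use $w_i\le|A(i)\cap W|$ and $P=n/(k+1)$.
\end{proof}

The next proposition shows that the constant $2$ cannot be lowered, whichever
way the gains are distributed. Staggered balances already appear in the hard
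instance of~\cite{skowron}. The arrangement into rows, columns and starters
follows Becker and Frank~\cite{bf}.

\begin{proposition}\label{prop:grid}
For all integers $q,h\ge2$ there is an election with $k\ge2q^2(h-1)$ and with
the following properties. The voters form $q(q+2)$ columns of equal size, and
each column has an arbitrary prescribed number of candidates approved exactly
by its voters. Phragm\'en's Sequential Rule has a unique winning committee,
which contains no column candidate and gives each voter $h$ representatives.
Consequently, each set $T$ of column candidates satisfies
\[
  \sum_{i\in N}\frac{|A(i)\cap T|}{h+1}\ge
  \frac{q(h-1)}{(q+2)(h+1)}\cdot\frac{2n|T|}{k}.
\]
\end{proposition}

\begin{proof}
Let $P$ be divisible by $q!$ and by $q(q+2)$. There are $q$ rows of $2P$ voters
each, and a column contains $2P/(q(q+2))$ voters from each row. Split row $r$
into $2r$ blocks of size $P/r$, and give each block one candidate of its own, a
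\emph{starter}. Split row $r$ once more, into $2q$ blocks of size $P/q$, and
give each of these $h-1$ candidates of its own. For $r=q$ use the same split
twice. Let $k=q(q+1)+2q^2(h-1)$ be the number of all block candidates.

As long as no column candidate is bought, the voters in row $r$ buy block
candidates exactly at the times $r,r+q,\dots,r+(h-1)q$. Just before an integer
time $t\le hq$, the balance of such a voter is at most the element of $[q]$
congruent to $t-r$ modulo $q$. Hence a column never holds more than
\[
  \frac{2P}{q(q+2)}\,(1+2+\dots+q)<P
\]
credits, and by time $hq$ the rule has bought exactly the block candidates. The
final inequality holds because each column candidate has $n/(q(q+2))$
supporters.
\end{proof}

We obtain the whole tradeoff between the size of a group and its gains.

\begin{corollary}\label{cor:core}
Let $\gamma>0$ and $\beta\ge1$. The following statement is true if and only if
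$\beta\gamma\ge2$. For each election, each committee $W$ winning under
Phragm\'en's Sequential Rule, each $T\subseteq C$, and each nonempty group $V$
with $|V|\ge\gamma|T|n/k$, some voter $i\in V$ has
\[
  |A(i)\cap T|<\beta\big(|A(i)\cap W|+1\big).
\]
\end{corollary}

\begin{proof}
If $V$ and $T$ violate the statement, then $T\neq\emptyset$, and
Theorem~\ref{thm:core} gives $\beta|V|<2n|T|/k$. So $\beta\gamma<2$.
Conversely, let $\beta\gamma<2$. In Proposition~\ref{prop:grid} take $V=N$, and
let $T$ contain $u=\lceil\beta(h+1)\rceil$ candidates from each column. Then
$|T|/k\le u(q+2)/(2q(h-1))$, which tends to $\beta/2<1/\gamma$ as
$q,h\to\infty$.
\end{proof}

For $\gamma=1$ and $\beta=2$, each group that can afford $T$ has a member with
$|A(i)\cap T|\le2|A(i)\cap W|+1$.\footnote{If the right-hand side is written as
$\max(\beta|A(i)\cap W|,1)$, so that the additive term is granted only to
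unrepresented voters, our results place the best $\beta$ between $2$ and $3$.}
For $\gamma=2$ and $\beta=1$, no group can make all its members better off with
half of its share. The proof also shows that another committee of size $k$ can
be better than $W$ by a factor arbitrarily close to $2$ for every voter.

\subsection{Weakly Cohesive Groups}

We turn to the lower bound in Theorem~\ref{thm:main}. Let $V$ be weakly
$\ell$-cohesive, as witnessed by $T$. We take $L=\ell$, and for each $i\in V$
we choose $T_i\subseteq A(i)\cap T$ with $|T_i|=\ell$. For a voter in $V$ and a
measure $\omega$ of mass $K$, define
\[
  \lambda=\frac a\ell,\qquad \rho=1-\lambda,\qquad
  \Psi_\omega=w+\frac K\ell\,D+\rho I .
\]
By Lemma~\ref{lem:prices}, the average of $\Psi_\omega-w$ over $V$ is at most
$Kn|T|/((k+1)|V|)$, which is less than $K$. Therefore
\begin{equation}\label{eq:average}
  \sat_V(W)>\frac1{|V|}\sum_{i\in V}\Psi_\omega(i)-K .
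\end{equation}
It remains to bound $\Psi_\omega$ from below for a single voter, and we do this
for two measures. Put $a^*=a$ if $w<\ell$, and $a^*=1$ otherwise. The first
measure recovers the value $(\ell-1)/2$, with a surplus that grows with $a^*$.
The second gives the optimal additive constant, with a small loss that grows
with $a^*$. The surplus will pay for the loss.

Let $\omega_1$ have density $1/2$ on $(1,\ell]$ and an atom of mass $1/2$ at
$\ell$. Its total mass is $\ell/2$.

\begin{lemma}\label{lem:first}
Each voter in $V$ satisfies $\Psi_{\omega_1}\ge\ell-\frac12+\frac{a^*}4$.
\end{lemma}

\begin{proof}
If $w\ge\ell$, then $\Psi_{\omega_1}\ge\ell$, so assume $w<\ell$. Then
$\rho>0$. Put $y_j=\delta_j$ for $j\le w$, and $y_{w+1}=\delta_{w+1}+1$, so
that $\sum_jy_j=\ell+1$. Since $\int_0^1p(t)\,dt\le1/2$,
\[
  I\ge\frac14\sum_{j=1}^{w+1}\delta_j^2-\frac14+\frac{\delta_{w+1}}2
   =\frac14\sum_{j=1}^{w+1}y_j^2-\frac12 .
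\]
Let $\kappa=1-\lambda/2=(1+\rho)/2$. Completing squares shows that for every
real $y$,
\[
  1+\frac\rho4y^2\ge\kappa y-\frac{\lambda^2}{4\rho}
  \qquad\text{and}\qquad
  1+\frac y2+\frac\rho4y^2\ge\kappa y+1-\frac\rho4 .
\]
We apply the first inequality to the $w+1-a\le\rho\ell$ indices $j\notin J$,
and the second to the $a$ indices $j\in J$. The sum is
\[
  w+1+\frac D2+\frac\rho4\sum_jy_j^2
  \ge\kappa(\ell+1)-\frac{a\lambda}4+a-\frac{a\rho}4
  =\ell+1-\frac\lambda2+\frac a4 .
\]
Subtracting $1+\rho/2$ from both sides gives the claim.
\end{proof}

The second measure is built from the classical renewal function of the uniform
distribution (see~\cite[Ch.~XI]{feller}). It is defined by
\[
  U(x)=0\quad(x<0),\qquad U(x)=1+\int_{x-1}^xU(y)\,dy\quad(x\ge0).
\]
Thus $U(x)=e^x$ on $[0,1]$. The function is continuous on $[0,\infty)$, where
its right derivative is $U'(x)=U(x)-U(x-1)$. The following estimates are of a
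standard kind, and we prove them in Appendix~\ref{app:renewal}.

\begin{lemma}\label{lem:renewal}
For $x\ge0$ we have $|U'(x)-2|\le2^{-\lfloor x\rfloor}$ and
$|U(x)-2x-\frac23|\le\frac13\,2^{-\lfloor x\rfloor}$.
\end{lemma}

In particular $1\le U'\le3$, so $U$ maps $[0,\infty)$ bijectively onto
$[1,\infty)$. Let $x(t)=U^{-1}(t)$ for $t\ge1$, and $x(t)=0$ for $t\le1$. Put
\[
  s=x(\ell),\qquad\mu=U'(s),\qquad h=\lfloor(\ell-1)/2\rfloor .
\]
Lemma~\ref{lem:renewal} gives $\frac{\ell-1}2\le s\le\frac\ell2-\frac16$. Hence
$\lfloor s\rfloor=h$, and
\begin{equation}\label{eq:s}
  \Big|s-\frac\ell2+\frac13\Big|\le\frac{2^{-h}}6,\qquad|\mu-2|\le2^{-h}.
\end{equation}
Assume $\ell\ge2$. Then $\mu\ge3/2$; this follows from \eqref{eq:s} for
$\ell\ge3$, and $\mu=2$ for $\ell=2$. Define $\omega_2$ by
\[
  \omega_2([t,\ell])=G(t):=\frac{U(s-x(t))}{\mu}\qquad(0<t\le\ell).
\]
Its total mass is $K=\ell/\mu$, and its only atom is at $\ell$.

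This measure is chosen so that $w+I$ is smallest for a voter whose purchases
are one unit apart in the coordinate $x$. The next lemma bounds the cost of
deviating from such a schedule. Its proof is in Appendix~\ref{app:excess}. For
$j\in[w+1]$ let $\xi_j=x(t_j)-x(t_{j-1})$, so that $\sum_j\xi_j=s$.

\begin{lemma}\label{lem:excess}
For the measure $\omega_2$ and each voter there are numbers
$E_1,\dots,E_{w+1}$ such that $w+I=s+K+\sum_jE_j$ and
\[
  \mu E_j\ge\tfrac12(\xi_j-1)_+^2\quad(j\le w+1),\qquad
  \mu E_j\ge1-\delta_j\quad(j\le w).
\]
\end{lemma}

We can now account for the elected members of $T$.

\begin{lemma}\label{lem:second}
For $\ell\ge2$, each voter in $V$ satisfies
$\Psi_{\omega_2}\ge s+K-3a^*/\ell$.
\end{lemma}

\begin{proof}
Suppose first that $w\ge\ell$. Since $\ell^2\le(2h+2)^2\le9\cdot2^h$, we have
\[
  K-\frac\ell2=\frac{\ell(2-\mu)}{2\mu}\le\frac{\ell\,2^{-h}}3\le\frac3\ell .
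\]
As $s\le\ell/2$, this gives $\Psi_{\omega_2}\ge\ell\ge s+K-3/\ell$.

Now let $w<\ell$. If $a=0$, then $\Psi_{\omega_2}=w+I\ge s+K$ by
Lemma~\ref{lem:excess}. So we may assume $1\le a\le w\le\ell-1$. We write
$\Psi_{\omega_2}=\rho(w+I)+\lambda w+D/\mu$ and use $\lambda K=a/\mu$. By
Lemma~\ref{lem:excess},
\[
  R:=\mu(\Psi_{\omega_2}-s-K)=\rho\sum_j\mu E_j+(D-a)-\lambda\mu(s-w).
\]
Let $b=w+1-a\ge1$ be the number of indices $j\notin J$, and let
\[
  X=\sum_{j\in J}\xi_j,\qquad Z=\sum_{j\notin J}(\xi_j-1).
\]
Then $s=X+Z+b$. We use the first bound of Lemma~\ref{lem:excess}, together with
the Cauchy--Schwarz inequality, for $j\notin J$, and the second bound for
$j\in J$. This yields
\begin{equation}\label{eq:R}
  R\ge\frac{\rho Z_+^2}{2b}+\lambda(D-a)-\lambda\mu(s-w).
\end{equation}

We estimate the last two terms. Each $\delta_j$ is at least the integral of
$U'$ over $[x(t_{j-1}),x(t_j)]$, and these intervals do not overlap. We have
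$(2-U'(x))_+\le1-x$ on $[0,1)$, and Lemma~\ref{lem:renewal} covers $x\ge1$.
Thus
\[
  D\ge2X-\int_0^\infty(2-U'(x))_+\,dx\ge2X-\frac32 .
\]
Next, $|s-w|\le(\ell-1)/2\le h+\frac12$, and $(h+\frac12)2^{-h}\le\frac34$. So
by \eqref{eq:s},
\[
  \mu(s-w)\le2(s-w)+\frac34=2(X+Z+1-a)+\frac34 .
\]
Substituting both estimates into \eqref{eq:R}, we get
\[
  R\ge\Big(\frac{\rho Z_+^2}{2b}-2\lambda Z+\lambda a\Big)-\frac{17}4\lambda .
\]
The expression in parentheses is nonnegative. This is clear for $Z\le0$. For
$Z>0$ we use $a=\lambda\ell\ge2\lambda s\ge2\lambda(Z+b)$, which shows that the
expression is at least
\[
  \frac{\rho Z^2}{2b}-2\lambda\rho Z+2\lambda^2b
  \ge\frac{\rho}{2b}(Z-2\lambda b)^2\ge0 .
\]
Hence $\Psi_{\omega_2}-s-K\ge-17\lambda/(4\mu)\ge-3a/\ell$.
\end{proof}

The matching instance makes the members of a cohesive group buy candidates in
turn, while their total balance stays just below the price. It refines the
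cyclic construction of~\cite{skowron} by also tuning the first purchases.

\begin{proposition}\label{prop:hard}
For each $\ell\ge1$ and $\varepsilon>0$ there is an election in which
Phragm\'en's Sequential Rule has a unique winning committee $W$, and an
$\ell$-cohesive group $V$ has $\sat_V(W)\le U^{-1}(\ell)+\varepsilon$. No
member of $V$ has more than $\lceil\ell/2\rceil$ representatives. The number of
common candidates of $V$ can be made arbitrarily large.
\end{proposition}

\begin{proof}
We describe groups of voters by rational masses and set the price to $1$.
Multiplying all masses and the price by a common denominator gives an ordinary
election.

Let $q>6(\ell+1)$ be an integer, let $\theta=q/(q+4)$, and put
$\tau_j=\theta U(j/q)$ for $j\in\mathbb Z$. Let $r\ge1$ be the least index with
$\tau_r>\ell$. For $0\le j\le r$ we claim that
\begin{equation}\label{eq:tau}
  \frac12<\tau_j-\tau_{j-q}<3,\qquad
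  \tau_j-\frac1q\sum_{i=j-q}^{j-1}\tau_i<1 .
\end{equation}
The first part holds because $\tau_j-\tau_{j-q}=\theta U'(j/q)$. For the
second, the monotonicity of $U$ gives
\[
  U(j/q)\le1+\frac1q\sum_{i=j-q+1}^{j}U(i/q)
  \le1+\frac3q+\frac1q\sum_{i=j-q}^{j-1}U(i/q),
\]
and $\theta(1+3/q)<1$. We replace $\tau_0<\dots<\tau_r$ by nearby rational
numbers, preserving their order, \eqref{eq:tau}, $\tau_r>\ell$, and
$\tau_{r-1}<\ell+1$.

The group $V$ consists of classes $V_0,\dots,V_{q-1}$ of mass $1/q$, and it has
any number, at least $\ell$, of candidates approved exactly by $V$. For
$0\le j<r$, candidate $b_j$ is approved by $V_{j\bmod q}$ and by new voters of
mass
\[
  m_j=\frac{1-(\tau_j-\tau_{j-q})/q}{\tau_j},
\]
who approve nobody else. Finally, there are $F$ further groups of mass
$1/\tau_r$, each with one candidate of its own. Let $k=r+F$. As $F\to\infty$,
the ratio of $k$ to the total mass tends to $\tau_r>\ell$. So $V$ is
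$\ell$-cohesive for large $F$.

We check, by induction over time, that $b_j$ is bought at time $\tau_j$ and
that nothing else is bought before $\tau_r$. On $(\tau_{j-q},\tau_j]$ the
balance of the supporters of $b_j$ increases, and it reaches $1$ at $\tau_j$.
At earlier times it is at most
\[
  m_j\tau_{j-q}+\frac3q\le1-\frac1{2\tau_j}+\frac3q<1 .
\]
Just before $\tau_j$, for $j\le r$, the total balance of $V$ is the second
expression in \eqref{eq:tau}. So no common candidate of $V$ becomes affordable.
At time $\tau_r$ the $F$ further groups buy their candidates, and the committee
is complete.

Thus $\sat_V(W)=r/q\le U^{-1}(\ell/\theta)+1/q$, which tends to $U^{-1}(\ell)$
as $q\to\infty$. Each member of $V$ has at most $\lceil r/q\rceil$
representatives, and $r/q<\ell/2$ for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ be weakly $\ell$-cohesive. Put $\eta=\sat_V(W)-\frac{\ell-1}2$, and let
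$\alpha\ge0$ be the average of $a^*$ over $V$. By \eqref{eq:average} and
Lemma~\ref{lem:first}, we have $\eta>\alpha/4$. In particular $\eta>0$, so some
member of $V$ has at least $\lceil\ell/2\rceil$ representatives.

For $\ell\ge2$, Lemma~\ref{lem:second} with \eqref{eq:average} and \eqref{eq:s}
gives
\[
  \eta\ge s-\frac{\ell-1}2-\frac{3\alpha}\ell
  \ge\frac{1-2^{-h}}6-\frac{12\eta}\ell .
\]
Since $\ell\le2h+2\le2^{h+1}$, we conclude that
\[
  \eta\ge\frac{\ell(1-2^{-h})}{6(\ell+12)}\ge\frac{\ell-2}{6(\ell+12)} .
\]
Proposition~\ref{prop:hard} shows that $\lceil\ell/2\rceil$ is optimal and that
$d_\phrag(\ell)\le s$. The stated upper bound now follows from \eqref{eq:s} and
$h\ge\ell/2-1$.
\end{proof}

\section{Proportionality Degree of PAV and Sequential PAV}

Unlike Phragm\'en's rule, PAV loses half of its guarantee when we pass to
weakly cohesive groups. The lower bound below uses the swap argument of Aziz et
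al.~\cite{aehlss}, in the way it is used for the core in~\cite{ps,gy}.

\begin{proposition}\label{prop:pav}
We have $f_\pav(\ell)=\frac{\ell-1}2$ for odd $\ell$, and
$f_\pav(\ell)=\frac{\ell-1}2+\frac1{2(\ell+1)}$ for even $\ell$.
\end{proposition}

\begin{proof}
Let $r=\lceil\ell/2\rceil$. In both cases the claimed value equals
$2r-2r(r+1)/(\ell+1)$.

Let $W$ be winning, and write $v_i=|A(i)\cap W|+1$. The marginal contributions
of the members of $W$ to $\score(W)$ add up to at most $n$, so one of them is
at most $n/k$. Replacing this member with a candidate $c\notin W$ does not
raise the score. By submodularity, $\sum_{i\in N(c)}1/v_i\le n/k$. Let $V$ be
weakly $\ell$-cohesive with witness $T$. Each $i\in V$ approves at least
$\ell+1-v_i$ candidates in $T\setminus W$. Summing over these candidates gives
$\sum_{i\in V}(\ell+1-v_i)/v_i\le|V|$. In other words, the average of $1/v_i$
is at most $2/(\ell+1)$. Every positive integer $v$ satisfies
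$1/v\ge(2r+1-v)/(r(r+1))$, and the lower bound follows.

For the upper bound, take a rational $\pi\in(0,1)$ with
$\frac{\pi}{r+1}+\frac{1-\pi}{r}<\frac2{\ell+1}$. The infimum of $r-1+\pi$ over
such $\pi$ is the claimed value. Let $V$ be a large group, and let $S$ be a set
of $r$ candidates. One of them is approved by a fraction $\pi$ of $V$, and the
others by all of $V$. For $w\in\{r-1,r\}$, split the voters who approve $w$
members of $S$ into blocks of size $w+1$, and give each block $\ell-w$
candidates of its own. The set $T$ of all candidates introduced so far gives
$\ell$ representatives to each voter in $V$, and
\[
  |T|=r+|V|\Big(\frac{\pi(\ell+1)}{r+1}+\frac{(1-\pi)(\ell+1)}{r}-1\Big)<|V|
\]
when $|V|$ is large. Add $F$ voters, each with one candidate of her own, and
let $k=r+F$. Since $k/n\to1$ as $F\to\infty$, the group $V$ is weakly
$\ell$-cohesive for large $F$.

Adding a missing member of $S$ to any set raises the score by at least
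$\pi|V|/\ell\ge1$. Adding a candidate to a superset of $S$ raises it by at most
$1$. So each committee $W'$ of size $k$ has
\[
  \score(W')\le\score(S)+|W'\setminus S|-|S\setminus W'|=\score(S)+F .
\]
Therefore $S$ together with the $F$ added candidates is winning. It gives $V$
the average satisfaction $r-1+\pi$.
\end{proof}

Comparing with Theorem~\ref{thm:main}, we see that
$f_\phrag(\ell)>f_\pav(\ell)$ for all $\ell\ge9$, and that the difference tends
to $1/6$. Sequential PAV falls behind both rules by a constant factor. To show
this we use an eight-voter profile that realizes the value $8/9$ found for
$k=3$ in~\cite{skowron}; see also~\cite{janson}.

\begin{proposition}\label{prop:seqpav}
For each $\ell\ge1$ we have $f_\seqpav(\ell)\le\lceil8(\ell-1)/17\rceil$.
\end{proposition}

\begin{proof}
Let $w=\lceil8(\ell-1)/17\rceil$, so that $\ell-w<\frac98(w+1)$. The group $V$
consists of $B$ blocks of size $3(w+1)$. All of $V$ approves a set $S$ of $w$
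candidates, and each block has $\ell-w$ candidates of its own. For large $B$,
these candidates form a set $T$ with $|T|=w+B(\ell-w)<\frac38|V|$. Add $F$
disjoint copies of the profile in which each of the ballots $\{c_1,c_2\}$,
$\{c_1,c_3\}$, $\{c_2\}$, $\{c_3\}$ is cast twice, and let $k=w+3F$. Since
$k/n\to3/8$, the group $V$ is weakly $\ell$-cohesive for large $F$.

For large $B$, Sequential PAV first selects $S$. From then on each block
candidate has marginal score $3$. The rule can next select all copies of $c_1$,
with marginal score $4$, and then all copies of $c_2$ and $c_3$, with marginal
score $3$. Each voter in $V$ is left with $w$ representatives.
\end{proof}

\section{Conclusion}

The guarantee of Phragm\'en's Sequential Rule does not depend on voters having
candidates in common. It extends to all weakly cohesive groups, for which its
optimal value is $\ell/2-1/3+O(1/\ell)$. For arbitrary groups the rule
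approximates the core within a factor of exactly $2$. PAV is twice as
proportional as Phragm\'en's rule for cohesive groups, but for weakly cohesive
ones this advantage disappears.

Some questions remain. We have not determined the term $O(1/\ell)$, so we do
not know for which $\ell$ the degrees $f_\phrag(\ell)$ and $d_\phrag(\ell)$
coincide exactly. Our hard instances use large committees, and better
guarantees may hold when $\ell$ is comparable to $k$. Finally, what is the
highest full proportionality degree that any rule can have?

\appendix
\section{Proofs Omitted From the Main Text}

\subsection{Proof of Lemma~\ref{lem:renewal}}\label{app:renewal}

For $x\ge0$ we have
\[
  \int_0^1(1-v)\,U(x-v)\,dv=x,
\]
because the left-hand side vanishes at $0$ and has derivative
$U(x)-\int_{x-1}^xU=1$. Together with the definition of $U$, this shows that
$g(x)=U(x)-2x-\frac23$ satisfies, for $x\ge1$,
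\[
  g(x)=\int_0^1g(x-v)\,dv,\qquad\int_0^1(1-v)\,g(x-v)\,dv=0 .
\]
Hence $g(x)=\int_0^1v\,g(x-v)\,dv$. By differentiation, $g'=U'-2$ satisfies the
same equation for $x\ge1$. For either function, let $M_j<\infty$ be the
supremum of its absolute value on $[j,j+1)$. For $j\ge1$ the equation gives
$M_j\le\frac12\max(M_{j-1},M_j)$, and so $M_j\le M_{j-1}/2$. Since $U(x)=e^x$
on $[0,1]$, we have $M_0=1/3$ for $g$ and $M_0=1$ for $g'$. \qed

\subsection{Proof of Lemma~\ref{lem:excess}}\label{app:excess}

We extend $G$ by $G(0)=K$, and put $G^+(t)=U(s-x(t)-1)/\mu$. For
$z\in[1,\ell]$ let $z^-=U(x(z)-1)$. Then $z^-=0$ if $z<e$, while
$x(z^-)=x(z)-1$ if $z\ge e$. In both cases $z-z^-=U'(x(z))$.

\paragraph{Three identities.}
We first show that for $z\in[1,\ell]$,
\begin{equation}\label{eq:ids}
  \int_{z^-}^z\big(G(z)-G^+(t)\big)\,dt=1,\qquad
  \int_{z^-}^z\big(1+x(t)-x(z)\big)\,dt=1 .
\end{equation}
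Both integrals have the form
\[
  \Theta(z)=\int_{z^-}^z\big(\phi(x(z))-\phi(x(t)+1)\big)\,dt,
\]
with $\phi(y)=U(s-y)/\mu$ and with $\phi(y)=-y$, respectively. In both cases
$\phi(0)-\phi(1)=1$, so $\Theta(1)=1$. Also in both cases,
$\phi'(y)=\phi(y+1)-\phi(y)$ almost everywhere on $[0,s]$.

The function $\Theta$ is locally Lipschitz away from $z=e$. Its lower limit
contributes nothing to the derivative, since it is constant for $z<e$, and for
$z>e$ the integrand vanishes there. Thus, almost everywhere,
\[
  \Theta'(z)=(z-z^-)\frac{\phi'(x(z))}{U'(x(z))}+\phi(x(z))-\phi(x(z)+1)=0 .
\]
At $z=e$ the lower limit jumps from $0$ to $1$, but the integrand is then zero
on $[0,1]$. So $\Theta$ is continuous, and \eqref{eq:ids} follows.

Next, substitute $z=U(y)$ in the first identity and integrate over
$y\in[0,s]$. The term $(z-z^-)G(z)$ contributes $\int_1^\ell G$. A point $t$
with $G^+(t)>0$ has $x(t)\le s-1$. Apart from endpoints, it lies between $z^-$
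and $z$ exactly when $x(t)<y<x(t)+1$, which is a subinterval of $[0,s]$ of
length $1$. Hence $\int_1^\ell G-\int_0^\ell G^+=s$. Since $G=K$ on $[0,1]$, we
obtain
\begin{equation}\label{eq:total}
  \int_0^\ell\big(G(t)-G^+(t)\big)\,dt=s+K .
\end{equation}

\paragraph{The decomposition.}
The balance $p(t)$ equals $t$ minus the payments made before time $t$. As
$\omega_2$ has no atom before $\ell$, this gives
$I=\int_0^\ell G-\sum_{j\le w}\delta_jG(t_j)$. Define
\[
  E_j=1-\int_{t_{j-1}}^{t_j}\big(G(t_j)-G^+(t)\big)\,dt\quad(j\le w),\qquad
  E_{w+1}=\int_{t_w}^{\ell}G^+(t)\,dt .
\]
Adding these up and using \eqref{eq:total}, we get $w+I=s+K+\sum_jE_j$.

\paragraph{The lower bounds.}
Let $j\le w$, and write $y=t_{j-1}$ and $z=t_j$. If $z\le1$, then
$E_j=1-\delta_j\ge0$ and $\xi_j=0$. Both bounds follow because $\mu\ge1$.

Suppose that $z>1$, and put $d(t)=1+x(t)-x(z)$. Then
\[
  \mu\big(G(z)-G^+(t)\big)=U\big(s-x(z)\big)-U\big(s-x(z)-d(t)\big).
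\]
For $z^-<t\le z$ we have $0\le d(t)\le1$, and this difference is at least
$d(t)$. Indeed, if the second argument is nonnegative we use $U'\ge1$, and
otherwise we use $U(s-x(z))\ge1$. For $t<z^-$ we have $d(t)\le0$, and the
difference is at most $d(t)$, again because $U'\ge1$. By \eqref{eq:ids}, with
oriented integrals,
\[
  \mu E_j=\mu\int_{z^-}^y\big(G(z)-G^+(t)\big)\,dt
  \ge\int_{z^-}^yd(t)\,dt=1-\int_y^zd(t)\,dt .
\]
The last expression is at least $1-\delta_j$, since $d\le1$. The integral
$\int_{z^-}^yd(t)\,dt$ is nonnegative, by the signs of $d$ noted above. If
$\xi_j>1$, then $y<z^-$, and $U'\ge1$ shows that this integral is at least
\[
  \int_{x(y)}^{x(z)-1}\big(x(z)-1-v\big)\,dv=\tfrac12(\xi_j-1)^2 .
\]
Finally, $E_{w+1}\ge0$. If $\xi_{w+1}>1$, then $U'\ge1$ and $U(v)\ge v$ give
\[
  \mu E_{w+1}\ge\int_{x(t_w)}^{s-1}U(s-1-v)\,dv\ge\tfrac12(\xi_{w+1}-1)^2 .
\]
This proves the lemma. \qed

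\end{document}
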